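\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newenvironment{Proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\def \R {\mathbb{R}}
\def \d {\partial}
\def \t {\triangleright}
\def \C {\mathcal{C}}
\def \G {\mathcal{G}}
\def \B {\mathcal{B}}
\def \Ga {\Gamma}
\def \g {\gamma}
\def \e {\varepsilon}
\def \S {\Sigma}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Categorical Groups, Continuous Colourings\\ and Knotted Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that Faria Martins' state sum for movies of oriented knotted surfaces, built from a finite categorical group, is an isotopy invariant. The proof uses neither movie moves nor free crossed modules.
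\end{abstract}

\section*{Introduction}

In \cite{FM1}, Jo\~ao Faria Martins associates a rational number $I^4_\G$ with a finite crossed module $\G$ and a movie of an oriented knotted surface, using colourings of link diagrams which carry dots. His main theorem says that this number depends only on the isotopy class of the surface. The proof has two stages. The maps attached to Reidemeister and Morse moves are first shown to respect six relations on colourings. They are then tested against the fifteen movie moves of Carter and Saito \cite{CS}, with their various orientations and mirror images.

A second approach, developed in \cite{FM2}, counts morphisms from the fundamental crossed module of the complement into $\G$. It rests on Whitehead's theorem on free crossed modules, on the $2$-dimensional van Kampen theorem, and on a calculation of the attaching maps of a handle decomposition. Up to normalisation, the result is Yetter's invariant \cite{Y} of the complement; see \cite{KFM}. In \cite{FMP}, Yetter's invariant is expressed in terms of function spaces, by means of the Brown--Higgins theory of crossed complexes.

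The proof below dispenses with all of this apparatus. We replace $\G$ by a topological group $\Ga$, in which the label of a dot becomes a path. A dotted colouring is then just a Wirtinger colouring whose colour is allowed to vary continuously along the arcs. The six relations become homotopies, and the three Morse rules become a single rule: extend a map to $\Ga$ over a handle of the surface. A continuous colouring also glues together an ordinary principal $\Ga$-bundle on the complement. One induction along the movie shows that the state sum counts these bundles, and invariance follows. The main tool is the covering homotopy theorem.

Several ingredients are borrowed. The group $\Ga$ is standard, see \cite{BSt}, and Porter \cite{P} interpreted Yetter's colourings of triangulations as simplicial fibre bundles. The weighted count and its gluing law are the bundle form of Quinn's finite total homotopy theory \cite{Q}, also used in \cite{FMP}. Cutting a knot complement along a vertical curtain is a classical way of constructing its coverings. The correspondence between critical points of a surface and cells of its complement is in \cite[6.2]{GS}, and motivated \cite{FM1}. Colourings by topological quandles, constant on each arc, appear in \cite{R}. Thus the homotopical meaning of $I^4_\G$ is not new. Our contribution is the direct passage to it through continuous colourings, which I have not found in the literature. We take only definitions from \cite{FM1}, and recall all of them.

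\section{The Categorical and Topological Setting}

\subsection{Crossed Modules and Topological Groups}

Fix a finite crossed module $\G=(G,E,\d,\t)$. Thus $\d\colon E\to G$ is a morphism of finite groups, $G$ acts on $E$ by automorphisms, and
\[\d(X\t e)=X\d(e)X^{-1},\qquad \d(e)\t f=efe^{-1}.\]
The associated categorical group is the groupoid $\C$ with object set $G$ and arrows $(e,X)\colon X\to\d(e)X$, composed by $(f,\d(e)X)\circ(e,X)=(fe,X)$. The arrows also form the group $E\rtimes G$, with product
\[(e,X)(f,Y)=(e(X\t f),XY),\]
and the two axioms say that this product is a functor. Products and inverses of arrows will always be taken in this group.

Let $\Ga$ be the geometric realisation of the nerve of $\C$. Its vertex set is $G$, and each arrow $a$ gives a path $a(s)$, $s\in I=[0,1]$, which is constant if $a$ is an identity.

\begin{Lemma}\label{group}
The space $\Ga$ is a topological group having $G$ as a subgroup, and:
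\begin{enumerate}
\item $(ab)(s)=a(s)b(s)$ for all arrows $a,b$;
\item arrows $X\to Y$ correspond bijectively to homotopy classes of paths from $X$ to $Y$, with composition corresponding to concatenation;
\item $\pi_0\Ga=G/\d E$, $\pi_1\Ga=\ker\d$, and $\pi_n\Ga$ is trivial for $n\geq2$.
\end{enumerate}
\end{Lemma}
\begin{Proof}
The nerve is a countable simplicial group, and realisation preserves products of countable simplicial sets \cite{M}. This gives the group structure and (1). The realisation of the nerve of any groupoid has aspherical components, and its fundamental groupoid on the vertices is the given groupoid \cite[Chapter I]{GJ}. This gives (2) and (3).
\end{Proof}

\subsection{Counting Bundles}

``Bundle'' will mean principal $\Ga$-bundle. All base spaces, and pairs of them, are locally finite polyhedra. We use the covering homotopy theorem \cite[\S11]{St} in the following standard form.

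\begin{quote}
(CH) For a fibre bundle over $M'$ and a subpolyhedron $M\subset M'$, restriction of sections to $M$ is a Serre fibration. If $M$ is a deformation retract of $M'$, its fibres are non-empty and weakly contractible.
\end{quote}

Isomorphisms between two bundles are the sections of a fibre bundle, so (CH) applies to them. In particular, the two ends of a bundle over $M\times I$ are isomorphic, relative to any subpolyhedron of $M$ over which the bundle is given as a product.

Let $\B(M)$ be the set of isomorphism classes of bundles over $M$. Let $\Aut P$ be the topological group of automorphisms of $P$ covering the identity of $M$. Whenever the groups and the sum involved are finite, put
\begin{equation}\label{Z}
w(P)=\frac{\#\pi_1\Aut P}{\#\pi_0\Aut P},\qquad Z(M)=\sum_{P\in\B(M)}w(P).
\end{equation}
Evidently $Z(M)$ is a homeomorphism invariant.

An \emph{extension} of $P$ to $M'\supset M$ is a bundle $P'$ over $M'$ together with an isomorphism $P'|M\to P$. Write $\Ext(P,M')$ for the set of extensions, up to isomorphisms compatible with these identifications. If $M$ is a deformation retract of $M'$, then by (CH) there is exactly one extension $P'$, and $w(P')=w(P)$.

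We say that $(M',M)$ \emph{has a single $(k+1)$-cell}, where $k\geq0$, if there is a chain $M\subset M_1\subset M_1\cup D^{k+1}\subset M'$ in which the middle inclusion attaches a cell and the other two are inclusions of deformation retracts.

\begin{Lemma}\label{count}
Let $(M',M)$ have a single $(k+1)$-cell, and let $P$ be a bundle over $M$ for which $w(P)$ is defined. Then $\Ext(P,M')$ is finite, $w$ is defined on its elements, and, as formal combinations of elements of $\B(M')$,
\[\sum_{\substack{P'\in\B(M')\\ P'|M\cong P}}w(P')\,[P']=\frac{w(P)}{\#\pi_{k+1}\Ga}\sum_{P'\in\Ext(P,M')}[P'].\]
\end{Lemma}
\begin{Proof}
We may suppose $M'=M\cup D^{k+1}$. An extension is specified by a homotopy class of trivialisations of $P$ over the attaching sphere. There are finitely many of these, since $[S^k,\Ga]$ is finite.

Let $P'$ be an extension. Since $P'$ is trivial over the cell, the fibre of the fibration $\Aut P'\to\Aut P$ is the space of maps $(D^{k+1},S^k)\to(\Ga,1)$. As $\pi_{k+2}\Ga$ is trivial, we get an exact sequence
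\[1\to\pi_1\Aut P'\to\pi_1\Aut P\to\pi_{k+1}\Ga\to\pi_0\Aut P'\to H\to1,\]
where $H$ is the image of $\pi_0\Aut P'$ in $\pi_0\Aut P$. Comparing orders gives
\[w(P')=w(P)\,[\pi_0\Aut P:H]\,/\,\#\pi_{k+1}\Ga.\]
Now $\Aut P$ acts on $\Ext(P,M')$ by changing the identification with $P$. The stabiliser of $P'$ consists of the automorphisms which extend to $P'$. By (CH) it is a union of path components, namely those in $H$. The orbit of $P'$ consists of the extensions which are isomorphic to $P'$ as bundles. Hence there are exactly $[\pi_0\Aut P:H]$ of these.
\end{Proof}

\section{Colourings of Knot Diagrams}

Let $L\subset\R^3=\R^2\times\R$ be an oriented link with diagram $D\subset\R^2$, and put $N=\R^3\setminus L$. We call the last coordinate the height.

\subsection{Dotted Colourings}

A \emph{dotted colouring} of $D$ is given by finitely many dots on $D$, away from the crossings, and by a colour in $G$ for each of the pieces into which the dots and the underpasses divide $D$. Each dot is labelled by an arrow $(e,X)$, or briefly by $e$, from the colour $X$ before it to the colour $\d(e)X$ after it. At each crossing we require the Wirtinger relation
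\begin{equation}\label{wirt}
Y_l=X\,Y_r\,X^{-1},
\end{equation}
where $X$ is the colour of the over-strand, and $Y_l,Y_r$ are the colours of the under-strand to the left and to the right of it. (For the mirror convention, exchange ``left'' and ``right'' throughout this article.)

Two dotted colourings are \emph{equivalent} if they are connected by the following local relations.
\begin{itemize}
\item[(A)] A dot labelled by an identity arrow can be erased, and two consecutive dots on an arc can be merged by composing their arrows.
\item[(B)] Dots $a$ on the over-strand and $b$ on the under-strand, just before a crossing, can be replaced by dots $a$ and $a^{\e}ba^{-\e}$ just after it. Here $\e=1$ if the under-strand passes from the right of the over-strand to its left, and $\e=-1$ otherwise.
\end{itemize}
The relations (A) are $R1$ and $R2$ of \cite{FM1}. The relations $R3$ to $R6$ are the cases of (B) in which $a$ or $b$ is an identity, since
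\begin{align*}
(e,X)(1,Y)(e,X)^{-1}&=\big(e\,(XYX^{-1}\t e^{-1}),\,XYX^{-1}\big),\\
(e,Y)^{-1}(1,X)(e,Y)&=\big((Y^{-1}\t e^{-1})(Y^{-1}X\t e),\,Y^{-1}XY\big),\\
(1,X)(e,Y)(1,X)^{-1}&=(X\t e,\,XYX^{-1}),\\
(1,Y)^{-1}(e,X)(1,Y)&=(Y^{-1}\t e,\,Y^{-1}XY).
\end{align*}

\subsection{Continuous Colourings and their Bundles}

\begin{Definition}
Cut $L$ at its underpasses, obtaining compact arcs and circles. A continuous colouring of $D$ is a continuous map $\g$ from their disjoint union to $\Ga$, whose three values at each crossing satisfy \eqref{wirt}.
\end{Definition}

A dotted colouring determines a continuous one: in a short interval around a dot labelled $a$, let the colour run along the path $a(s)$.

The \emph{curtain} is the set of points of $N$ lying vertically below a point of $L$. Cut $N$ open along the curtain and take the product with $\Ga$. Then glue back by the rule
\[(y_l,g)\sim(y_r,\,g\,\g(x)),\]
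where $y_l,y_r$ are the left and right copies of a point $y$ of the curtain hanging from $x\in L$. Call the result $P_\g$. The group $\Ga$ acts on it on the left.

\begin{Lemma}\label{bundle}
The space $P_\g$ is a bundle over $N$. Homotopic continuous colourings give isomorphic bundles.
\end{Lemma}
\begin{Proof}
We need local sections, that is, continuous functions $\rho$ on a cut-open neighbourhood satisfying $\rho(y_r)=\rho(y_l)\g(x)$. Away from the curtain take $\rho=1$. Near a single sheet of it, take $1$ on the left and $\g$, extended constantly in the normal direction, on the right.

Two sheets meet only below an underpass. There, choose planar coordinates in which the over-strand is $v=0$ and the under-strand is $u=0$, with right sides $v<0$ and $u<0$. Let $a(u)$ be the colour of the former, and let $b_l(v)$ for $v\geq0$ and $b_r(v)$ for $v\leq0$ be the colours of the latter. Define $\rho$ on the four quadrants by
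\[\begin{array}{c|cc}
 & u\leq0 & u\geq0\\ \hline
v\geq0 & b_l(v) & 1\\
v\leq0 & a(0)b_r(v)a(0)^{-1}a(u) & a(u)
\end{array}\]
Three of the four gluing conditions hold identically. The fourth, along $v=0$, $u\leq0$, is \eqref{wirt}.

These formulae depend continuously on parameters. A homotopy of colourings therefore gives a bundle over $N\times I$, whose ends are isomorphic by (CH).
\end{Proof}

For a dotted colouring $c$ we write $P_c$ for the resulting bundle. We put $\beta(c)=[P_c]\in\B(N)$, and extend $\beta$ linearly to formal rational combinations.

\subsection{Invariance Under the Relations}

\begin{Lemma}\label{relations}
Equivalent dotted colourings have the same image under $\beta$.
\end{Lemma}
\begin{Proof}
It suffices to realise each relation by a homotopy of continuous colourings. For (A), this is Lemma \ref{group}(2).

For (B), we translate the colours through the crossing. Put $b'=a^\e ba^{-\e}$, and extend the paths of $a,b,b'$ to $\R$ by constants. Parametrise both strands by $s\in[-2,2]$, with the crossing at $s=0$. For $-1\leq\tau\leq0$, colour the over-strand by $a(s-\tau)$, and the under-strand by $b(s-\tau)$ for $s\leq0$ and by $b'(s-\tau)$ for $s\geq0$. By Lemma \ref{group}(1), relation \eqref{wirt} holds for every $\tau$. The colours at $s=\pm2$ do not change, and $\tau=-1,0$ give the two sides of (B).
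\end{Proof}

\section{Knotted Surfaces}

\subsection{Movies and the State Sum}

Let $\S\subset\R^4=\R^3\times\R$ be a smooth closed oriented surface, the last coordinate now being time. A movie of $\S$ is a sequence of oriented diagrams $\emptyset=D_0,D_1,\dots,D_n=\emptyset$, each obtained from the previous one by a planar isotopy, a Reidemeister move or a Morse move; see \cite{CS}. Up to isotopy, $\S$ is recovered by stacking one slab for each step, and we take it in this form. Each slab is of one of two types.
\begin{itemize}
\item An \emph{isotopy slab} is the trace of an ambient isotopy of $\R^3$. For a Reidemeister move in a disc $\Delta$, the isotopy is supported over the interior of $\Delta$. For a planar isotopy, it takes vertical lines to vertical lines. We also include here steps which merely adjust heights.
\item A \emph{Morse slab} is constant in time outside a disc $\Delta$. Over $\Delta$ it consists of a standard cup, saddle or cap, lying at height zero. Its index is $k=0,1,2$ respectively.
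\end{itemize}

Each step $m$ sends a dotted colouring $c$ to a combination $m(c)$ of dotted colourings of the next diagram, by the following rules of \cite{FM1}. A planar isotopy carries $c$ along. The other moves change nothing outside $\Delta$.
\begin{itemize}
\item \emph{Reidemeister move.} Suppose $c$ has no dots in $\Delta$. Then $m(c)$ is the unique colouring without dots in $\Delta$ which agrees with $c$ outside it, as for ordinary group colourings.
\item \emph{Birth.} Here $m(c)=\sum_{X\in G}c_X$, where $c_X$ gives the new circle the colour $X$.
\item \emph{Saddle.} Suppose $c$ has no dots in $\Delta$, and let $X,Y$ be the colours of the two strands. Then
\[m(c)=\frac1{\#E}\sum_{e\,:\,\d(e)X=Y}c_e,\]
where $c_e$ has a dot $e$ on the new strand leading from $X$ to $Y$, and a dot $e^{-1}$ on the other new strand.
\item \emph{Death.} If the arrows around the dying circle compose to an identity, then $m(c)$ is $\#E$ times $c$ with this circle erased. Otherwise $m(c)=0$.
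\end{itemize}
Dots can always be cleared from the disc of a Reidemeister move or a saddle by using (A) and (B). A sliding dot creates new dots only on strands beneath it, so we clear the strands from the top one down; in a kink, we slide the dots out through the underpass.

\begin{Definition}\label{eval}
An evaluation of the movie is a sequence $v_0,\dots,v_n$, where $v_0$ is the empty colouring and $v_{i+1}$ is obtained from $v_i$ as follows: replace each colouring in $v_i$ by any equivalent one to which the next rule applies, and apply that rule. The last term $v_n$ is a rational multiple of the empty colouring, and this multiple is the value of the evaluation.
\end{Definition}

The number $I^4_\G(\S)$ of \cite{FM1} is such a value. We do not assume that the choices in Definition \ref{eval} are irrelevant; this will be part of the conclusion.

Consider one step $m$. Let $S$ be the complement of $\S$ in its slab, and let $N,N'$ be the link complements at the beginning and at the end of it. For $P\in\B(N)$ put
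\begin{equation}\label{T}
T[P]=\frac1{\nu}\sum_{P'\in\Ext(P,S)}[P'|N'],
\end{equation}
and extend linearly. Here $\nu=1$ for an isotopy slab, and $\nu=\#\pi_{k+1}\Ga$ for a Morse slab of index $k$. We now compare $m$ with $T$.

\subsection{Reidemeister Moves}

\begin{Lemma}\label{reid}
For an isotopy slab, $\beta(m(c))=T\beta(c)$.
\end{Lemma}
\begin{Proof}
The isotopy identifies $S$ with $N\times I$, and ends in a homeomorphism $h\colon N\to N'$. We must show that $h^*P_{m(c)}\cong P_c$. This is clear if $h$ preserves vertical lines, since it then carries one coloured curtain to the other.

For a Reidemeister move, let $U$ and $U_0$ be the parts of $N$ over $\Delta$ and $\d\Delta$. The two bundles coincide outside the interior of $U$. Over $\Delta$ all colours lie in $G$, so over $U$ both bundles are induced from principal $G$-coverings, and these coincide over $U_0$. Now $U_0$ is connected, and $\pi_1U_0\to\pi_1U$ is onto: the tangle of a Reidemeister move is trivial, so its group is generated by the meridians at its end points. Hence the two coverings have the same monodromy, and the identity over $U_0$ extends to an isomorphism over $U$. Continue it by the identity outside $U$.
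\end{Proof}

\subsection{Morse Moves}

Consider a Morse slab of index $k$, with time interval $I$. Let $Q=\Delta\times I$, and let $Q_0=(\Delta\times\{0\})\cup(\d\Delta\times I)$. The cup, saddle or cap is a disc $F\subset Q$. With $F_0=F\cap Q_0$, we have
\[(F,F_0)\cong(D^k\times D^{2-k},\,\d D^k\times D^{2-k}),\]
and $D^k\times\d D^{2-k}$ is the new piece of the diagram.

Continue a colouring $c$ constantly in time outside $Q$. This defines a map $\g_0\colon F_0\to\Ga$. Any continuous extension $\g\colon F\to\Ga$ of $\g_0$ completes the colouring of the slab. Gluing along the curtain as before gives a bundle $P_\g$ over $S$. Indeed, over $Q$ the curtain is a single sheet, whose left and right sides agree with those in the stills because the movie is oriented. The bundle $P_\g$ extends $P_c$, and its restriction to $N'$ is the bundle of the continuous colouring seen at time $1$.

\begin{Lemma}\label{handle}
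The pair $(S,N)$ has a single $(k+1)$-cell. The assignment $\g\mapsto P_\g$ induces a bijection from the extensions of $\g_0$ to $F$, taken up to homotopy relative to $F_0$, onto $\Ext(P_c,S)$.
\end{Lemma}
\begin{Proof}
Let $K,K_0$ be the parts of $S$ over $Q,Q_0$. Let $S_0$ be the union of $N$ with the part of $S$ which is not over the interior of $\Delta$. Then $S=S_0\cup K$ and $S_0\cap K=K_0$. Moreover $S_0$ deformation retracts onto $N$, and all the $P_\g$ agree over $S_0$. So it suffices to treat the pair $(K,K_0)$.

The curtain in this pair is $(C,C_0)=(F,F_0)\times(-\infty,0)$. Cut along it, obtaining $(\hat K,\hat K_0)$. If we first push the cut faces slightly inwards, and then push everything upwards, these two spaces deform onto $Q\times[1,\infty)$ and $Q_0\times[1,\infty)$. Thus both are contractible, and $\hat K_0$ is a deformation retract of $\hat K$.

We recover $K$ by inserting $C\times I$ between the two cut faces. Hence $K$ is obtained from $K_0\cup\hat K$, which deformation retracts onto $K_0$, by attaching $C\times I$ along $(C_0\times I)\cup(C\times\d I)$. This is a $(k+1)$-handle with core $D^k\times I$, which proves the first claim.

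Every map $g\colon C\to\Ga$ equal to $\g_0$ on $C_0$ glues $\hat K\times\Ga$ into an extension, and maps homotopic relative to $C_0$ give the same extension, by (CH). Conversely, pull an arbitrary extension back to $\hat K$. Over $\hat K_0$ it has the section $1$. By (CH) this section extends to $\hat K$, uniquely up to homotopy relative to $\hat K_0$. Its values on the two faces differ by a map $g$ as above, which glues $\hat K\times\Ga$ into the given extension, and which is well defined up to homotopy relative to $C_0$. These constructions are mutually inverse. Finally, the projection $(C,C_0)\to(F,F_0)$ is a homotopy equivalence of pairs.
\end{Proof}

\begin{Lemma}\label{morse}
For a Morse slab of index $k$, we have $\beta(m(c))=(\#E)^{(-1)^k}\,T\beta(c)$.
\end{Lemma}
\begin{Proof}
By Lemma \ref{handle}, the sum in \eqref{T} runs over the homotopy classes of extensions of $\g_0$. We list them using Lemma \ref{group}.

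\emph{Birth.} Here $F_0$ is empty, so the classes form the set $\pi_0\Ga=G/\d E$. The constants $X\in G$ represent each class $\#\d E$ times, and give the colourings $c_X$. Since $\nu=\#\ker\d$ and $\#\d E\cdot\#\ker\d=\#E$, we get $\sum_X\beta(c_X)=\#E\cdot T\beta(c)$.

\emph{Saddle.} Here $F$ is a square, and $\g_0$ takes the values $X$ and $Y$ on two opposite sides. The classes are the homotopy classes of paths from $X$ to $Y$, that is, the $e\in E$ with $\d(e)X=Y$. Choose representatives constant along $D^{2-k}$. One new strand then traverses the path forwards and the other backwards, which gives $c_e$ up to homotopy. Since $\nu=1$, we get $T\beta(c)=\sum_e\beta(c_e)=\#E\cdot\beta(m(c))$.

\emph{Death.} Here $\g_0$ is a loop on $F_0=\d F$, representing the composite of the arrows around the circle. It extends over $F$ exactly when this composite is an identity. The extension is then unique up to homotopy, since $\pi_2\Ga$ is trivial, and at time $1$ we see $c$ with the circle erased. Since $\nu=1$, we get $\beta(m(c))=\#E\cdot T\beta(c)$.
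\end{Proof}

\subsection{Invariance}

\begin{Theorem}\label{main}
Let $\G=(G,E,\d,\t)$ be a finite crossed module and $\S$ an oriented knotted surface. Every evaluation of every movie of $\S$ has the value
\[I^4_\G(\S)=\#G\cdot(\#E)^{\chi(\S)-1}\cdot Z(\R^4\setminus\S).\]
In particular, $I^4_\G(\S)$ is independent of the movie, and is an isotopy invariant of oriented knotted surfaces.
\end{Theorem}
\begin{Proof}
Let $v_0,\dots,v_n$ be an evaluation. Let $N_i$ be the link complement at the time of $D_i$, and let $W_i$ be the part of $\R^4\setminus\S$ up to that time. Let $\chi_i$ be the number of births and deaths, minus the number of saddles, in the first $i$ steps. Put
\[z_i=\sum_{P\in\B(W_i)}w(P)\,[P|N_i].\]
We prove by induction that $\B(W_i)$ is finite, that all its weights are defined, and that
\begin{equation}\label{ind}
\beta(v_i)=\#G\cdot(\#E)^{\chi_i-1}\,z_i.
\end{equation}

The space $W_0$ is contractible. Its only bundle is trivial, and has weight $\#\pi_1\Ga/\#\pi_0\Ga=\#E/\#G$. This is the case $i=0$.

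Next, $W_{i+1}=W_i\cup S$ and $W_i\cap S=N_i$, where $S$ is the complement of $\S$ in the next slab. Hence $\Ext(P,W_{i+1})=\Ext(P|N_i,S)$ for every bundle $P$ over $W_i$. For an isotopy slab, $W_i$ is a deformation retract of $W_{i+1}$. For a Morse slab, $(W_{i+1},W_i)$ has a single $(k+1)$-cell by Lemma \ref{handle}, so Lemma \ref{count} applies. In both cases we obtain the finiteness claims, and summing over $P$ gives $z_{i+1}=Tz_i$. On the other hand, Lemmas \ref{relations}, \ref{reid} and \ref{morse} give
\[\beta(v_{i+1})=(\#E)^{\chi_{i+1}-\chi_i}\,T\beta(v_i),\]
whatever choices were made. This proves \eqref{ind}.

At the end, $N_n=\R^3$ has only one bundle, $\chi_n=\chi(\S)$, and $W_n$ is a deformation retract of $\R^4\setminus\S$. So \eqref{ind} for $i=n$ is the stated formula. Finally, isotopic surfaces have the same Euler characteristic and, by isotopy extension, homeomorphic complements. This includes isotopies in $S^4$, which miss $\infty$ after a small perturbation.
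\end{Proof}

\section{Discussion and Examples}

The proof never requires the rules to descend to linear maps between the spaces of colourings modulo equivalence, nor $\beta$ to be injective on those spaces. This is why the first stage of the proof in \cite{FM1} can be omitted along with the second. The formula also shows that $I^4_\G(\S)$ does not depend on the orientation of $\S$. Since \eqref{Z} is unchanged by deformation retractions, it depends only on $\chi(\S)$ and the homotopy type of the complement, in agreement with \cite{FM2,FMP}.

Two examples confirm the normalisation. If $E$ is trivial then $\Ga=G$, and bundles are conjugacy classes of morphisms $\pi=\pi_1(\R^4\setminus\S)\to G$, each weighted by the inverse order of its centraliser. Hence $I^4_\G(\S)=\#\Hom(\pi,G)$.

If $\S$ is the unknotted sphere, then $\R^4\setminus\S\simeq S^1\vee S^3$. A point has $Z=\#E/\#G$. By Lemma \ref{count}, the $1$-cell multiplies this by $\#\pi_0\Ga/\#\pi_1\Ga=\#G/\#E$, and the $3$-cell leaves it unchanged. Hence $Z=1$ and $I^4_\G(\S)=\#G\,\#E$. Both values are those found in \cite{FM1}.

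\end{document}
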